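\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\N{\mathbb N}
\def\H{\mathcal H}
\def\one{\mathbf 1}
\newcommand\hdim{\dim_{\mathrm H}}

\begin{document}

\title[Dirichlet improvable matrices]{Hausdorff measure of the sets of Dirichlet improvable matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The zero-one law for improvements to Dirichlet's theorem decides when the set $D(\psi)$ of $\psi$-Dirichlet $m\times n$ matrices is Lebesgue null. We determine the size of this null set. For $m+n\ge3$, every decreasing $\psi$ with $T\psi(T)$ sufficiently close to $1$, and every dimension function $f$, we prove a zero-infinity law for $\H^f(D(\psi))$. For the Davenport--Schmidt sets, where $\psi(T)=c/T$, the measure is zero or infinite according as
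$$\sum_k\big(2^{k(mn-\kappa)}f(2^{-k})\big)^{-\Theta},\qquad \Theta=\frac{mn-(m+n)\kappa}{\max(m,n)\,\kappa},$$
diverges or converges, $\kappa$ being the codimension. These sets therefore have measure zero in their own dimension and admit no exact dimension function. An exact dimension function does exist when $T\psi(T)\to1$ at a very mild rate.
\end{abstract}

\maketitle

\section{Statement of Results}

A basic question in Diophantine approximation is \emph{for how many systems of linear forms Dirichlet's theorem can be improved}. Fix $m,n\in\N$, put $d=m+n$, and let $\|\cdot\|$ be the supremum norm. Given a decreasing function $\psi$, let $D(\psi)$ be the set of real $m\times n$ matrices $A$ for which the system
\begin{equation}\label{dir}
\|A\mathbf q-\mathbf p\|^m<\psi(T),\qquad \|\mathbf q\|^n<T
\end{equation}
has a solution $\mathbf p\in\Z^m$, $\mathbf q\in\Z^n\smallsetminus\{0\}$ for all large $T$. Dirichlet's theorem corresponds to $\psi(T)=1/T$. The Lebesgue measure of $D(\psi)$ was found by Kleinbock-Wadleigh \cite{KWa} for $m=n=1$, and by Kleinbock-Str\"ombergsson-Yu \cite{KSY} and Str\"ombergsson-Yu \cite{SY} in general.

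\begin{thm}[\cite{KWa,KSY,SY}]\label{known}
Let $\psi$ be continuous and decreasing, with $F(T)=1-T\psi(T)$ positive and decreasing. Then $D(\psi)$ has full or zero Lebesgue measure according as
$$\sum_k k^{-1}F(k)^{(d^2+d-4)/2}\log^{d(d-1)/2}\big(1/F(k)\big)$$
converges or diverges.
\end{thm}

Each case of this theorem produces a null set. In the convergence case it is the complement of $D(\psi)$. For $m=n=1$ this complement is governed by large products of consecutive partial quotients. Its Hausdorff measure was studied in \cite{HKWW}, and this led to the dimension theory of weighted products of partial quotients of Bakhtawar-Hussain-Kleinbock-Wang \cite{BHKW}; see Bakhtawar-Rams \cite{BR} for any number of factors.

In the divergence case the null set is $D(\psi)$ itself. The classical example is the set $DI(c)=D(T\mapsto c/T)$, $c<1$, of Davenport-Schmidt \cite{DS}; see also \cite{KWe}. Kleinbock-Mirzadeh \cite{KMi} proved that $\hdim DI(c)<mn$. For further results on its dimension see \cite{CC,DFSU,YZ}. We know of no result on its Hausdorff measure at the critical dimension when $d\ge3$. The closest work is that of Simmons \cite{Si1} on the analogous null set in the Khintchine-Groshev theorem. He found its Hausdorff $f$-measure from the logarithmic order of $f(r)/r^{mn}$, outside a critical case.

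In this paper we obtain a criterion that decides every dimension function. Throughout, $d\ge3$, and $c_0<1$ is a constant depending only on $m$ and $n$.

\begin{thm}\label{const}
Let $c_0\le c<1$, and put
$$\kappa=mn-\hdim DI(c),\qquad \Theta=\frac{mn-(m+n)\kappa}{\max(m,n)\,\kappa}.$$
Then $\Theta>0$, and for every dimension function $f$
$$\H^f\big(DI(c)\big)=\begin{cases}0&\text{if }\ \sum_k\big(2^{k(mn-\kappa)}f(2^{-k})\big)^{-\Theta}=\infty,\\[1ex]
\infty&\text{if }\ \sum_k\big(2^{k(mn-\kappa)}f(2^{-k})\big)^{-\Theta}<\infty.\end{cases}$$
In the second case the measure is not $\sigma$-finite.
\end{thm}

For example, $f(r)=r^{mn-\kappa}\log^a(1/r)$ gives measure zero exactly when $a\le1/\Theta$. In particular $\H^{mn-\kappa}(DI(c))=0$.

For general $\psi$ the codimension is replaced by a function. Fix $T_0$ sufficiently large, and for $k\in\R$ let $\Sigma(k)$ be the Lebesgue measure of the set of $A\in[0,1]^{mn}$ for which \eqref{dir} is solvable for all $T_0\le T\le2^{kmn/d}$. Put $\gamma=\min(m,n)/\max(m,n)$.

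\begin{thm}\label{main}
Let $\psi$ be continuous and strictly decreasing, with $c_0\le T\psi(T)\le1$ for large $T$, and suppose that $D(\psi)$ is Lebesgue null. Given a dimension function $f$ and $\zeta>0$, let $s_k$ be the least integer $s\ge0$ with $2^{kmn}f(2^{-k})\Sigma(k+s)\le\zeta$. Then $\H^f(D(\psi))=\infty$ if
\begin{equation}\label{series}
\sum_k 2^{-\min(m,n)s_k}\,\frac{\Sigma(k-\gamma s_k)}{\Sigma(k+s_k)}
\end{equation}
converges for some $\zeta>0$, and $\H^f(D(\psi))=0$ otherwise.
\end{thm}

No monotonicity of $T\psi(T)$ is assumed. Closer to the threshold of Theorem \ref{known}, the answer differs in kind from Theorem \ref{const}.

\begin{cor}\label{exact}
Suppose in addition that $1-T\psi(T)\ll(\log\log T)^{-4}$. Then there is a dimension function $h$ with $h(2^{-k})\asymp2^{-kmn}/\Sigma(k)$, and the measure $\H^h$ on $D(\psi)$ is non-zero and $\sigma$-finite. Moreover $\H^f(D(\psi))=0$ if and only if $\liminf_kf(2^{-k})/h(2^{-k})=0$.
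\end{cor}

\begin{rem}\rm
The exponent $\Theta$ comes from the cusp of the space of lattices. A trajectory deep in the cusp satisfies \eqref{dir} automatically for a long time, so $D(\psi)$ is unusually dense near the corresponding matrices. This resembles Sullivan's discovery \cite{Su} that limit sets of Kleinian groups with cusps can have measure zero in their dimension, and Simmons \cite{Si2} has a series test of the same shape for Patterson-Sullivan measures. In those results the conformal measure and its local behaviour come from the group. Here no such structure is given, and the main step is to find a substitute for it, Proposition \ref{key}.
\end{rem}

\section{Preliminaries and auxiliary results}

From now on logarithms are to base $2$, and $|\cdot|$ is Lebesgue measure. Implied constants and constants denoted by $C$ depend only on $m$ and $n$, unless stated otherwise.

\subsection{Hausdorff measure}
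A dimension function is a continuous non-decreasing $f:(0,\infty)\to(0,\infty)$ with $f(0+)=0$. The measure $\H^f(E)$ is the limit as $\rho\to0$ of the infimum of $\sum f(\operatorname{diam}E_i)$ over covers of $E$ by sets of diameter at most $\rho$. Diameters are taken in the supremum norm. We write $I=[0,1)^{mn}$; a dyadic cube of \emph{generation} $k$ has side $2^{-k}$. We use the mass distribution principle in the following form. If a probability measure on $E$ gives mass at most $Mf(2^{-k})$ to each cube of every large generation $k$, then $\H^f(E)\gg1/M$.

\subsection{The space of lattices}
Let $G=\mathrm{SL}_d(\R)$, and let $X$ be the space of unimodular lattices in $\R^d$, with Haar probability measure $\mu$. Write vectors as $w=(w^+,w^-)\in\R^m\times\R^n$, and put
$$g^t=\begin{pmatrix}2^{tn/d}I_m&0\\0&2^{-tm/d}I_n\end{pmatrix},\quad u_A=\begin{pmatrix}I_m&A\\0&I_n\end{pmatrix},\quad v_B=\begin{pmatrix}I_m&0\\B&I_n\end{pmatrix}.$$
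Thus $gu_Ag^{-1}=u_{2A}$ and $gv_Bg^{-1}=v_{B/2}$. Let $U_\rho=\{u_A:\|A\|\le\rho\}$ and $V_\rho=\{v_B:\|B\|\le\rho\}$. Let $B_\rho$ be the open $\rho$-ball about $e\in G$ in a right-invariant Riemannian metric. For $E\subset X$, let $\partial_\rho E$ be the set of $x$ such that $B_\rho x$ meets both $E$ and its complement. For a function $F$ put $F^\rho(x)=\sup_{B_\rho x}F$. Let $M_\rho F(x)=\int\chi_\rho(h)F(hx)\,dh$, where $\chi_\rho$ is a standard smooth probability bump in $B_\rho$.

Let $\lambda_1(x)\le1$ be the least supremum norm of a non-zero vector of $x$, and let $x^*$ be the dual lattice. With $a=-\log\lambda_1(x)$ and $a^*=-\log\lambda_1(x^*)$, define the \emph{heights}
$$\tau(x)=\max\Big(\frac dna,\frac dma^*\Big),\qquad\tau^-(x)=\max\Big(\frac dma,\frac dna^*\Big),\qquad\omega(x)=2^{\tau(x)}.$$
Both heights change by $O(1)$ under bounded elements of $G$, and $\tau^-\asymp\tau$.

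Let $\iota$ be the permutation matrix that exchanges the two blocks. The map $x\mapsto\iota x$ turns $(g^{-1},V,\tau^-)$ into the data $(g,U,\tau)$ for the pair $(n,m)$. We call this \emph{time reversal}. The map $x\mapsto\iota x^*$ turns $(g,u_A,\tau)$ into $(g,u_{-{}^tA},\tau)$ for $(n,m)$. We call this \emph{duality}.

\begin{lem}\label{tail}
Let $n\le m$. For all sufficiently small $\theta\ge0$ and all $s\ge0$,
$$\int_{\tau\ge s}2^{\theta(\tau-s)+\theta(\tau^--ns/m)_+}\,d\mu\ll2^{-ns}.$$
\end{lem}

\begin{proof}
On a Siegel set the successive minima are $\asymp2^{b_i}$, with $\sum b_i=0$. Put $c_k=k(d-k)(b_{k+1}-b_k)/d$. Up to bounded errors, which do not affect the estimate,
$$c_k\ge0,\qquad a=\sum_k\frac{c_k}k,\qquad a^*=\sum_k\frac{c_k}{d-k},$$
and the density of Haar measure in these coordinates is $\ll2^{-d\sum c_k}$. Put $\alpha=ns/d$. The exponent in the integrand is $\ll\theta\big((a-\alpha)_++(a^*-\alpha n/m)_+\big)$, and $\tau\ge s$ means that $a\ge\alpha$ or $a^*\ge\alpha m/n$.

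If $a\ge\alpha$, put $c'=\sum_{k\ge2}c_k$ and $y=c_1+c'/2-\alpha\ge0$. Then $a-\alpha\le y$. Also $a^*-\alpha n/m\le y+c'$, because $n/m\ge1/(d-1)$. The density is $\ll2^{-d\alpha}2^{-dy-dc'/2}$, so this region contributes $\ll2^{-d\alpha}=2^{-ns}$. If $m=n$, the other region is symmetric to this one. If $m>n$, it has $\sum c_k\ge\alpha m/n$, and it contributes $\ll2^{-d\alpha}$ when $\theta$ is small.
\end{proof}

By duality, $\mu(\tau\ge s)\ll2^{-s}$ for all $m,n$. In particular $\|\omega^\theta\|_2\ll1$ for $\theta\le1/4$.

\begin{lem}\label{nondiv}
There is $\alpha_0>0$ such that $|\{A\in I:\tau(g^ju_Ax)\ge i\}|\ll2^{-\alpha_0i}$ whenever $j\ge\tau(x)$.
\end{lem}

\begin{proof}
The largest eigenvalue of $g$ on $\bigwedge^k\R^d$ is $2^{e_k}$, where $e_k=\min(kn,(d-k)m)/d$. For decomposable $w\ne0$, the projection of $u_Aw$ to the corresponding eigenspace does not vanish identically in $A$. By compactness, $\sup_{A\in I}\|g^ju_Aw\|\gg2^{e_kj}\|w\|$. If $w$ represents a sublattice of $x$ of rank $k$, then
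$$\|w\|\gg2^{-\min(ka,(d-k)a^*)}\ge2^{-e_k\tau(x)}.$$
So all these suprema are $\gg1$. Under this hypothesis the non-divergence theorem of Kleinbock-Margulis \cite[Theorem 5.2]{KM98} gives $|\{A\in I:\lambda_1(g^ju_Ax)<\varepsilon\}|\ll\varepsilon^{\alpha'}$ for some $\alpha'>0$. Finally, $\tau\ll a+1$.
\end{proof}

The next lemma is the usual consequence of Margulis' thickening argument; compare \cite{KM12}.

\begin{lem}\label{equi}
There is $L_0$ such that, for $0\le F\le1$, $0<\rho\le1$ and $j\ge L_0(\tau(x)+1+\log(1/\rho))$,
$$\int_IF(g^ju_Ax)\,dA\le\int F^\rho\,d\mu+O(\rho).$$
\end{lem}

\begin{proof}
The function $\widetilde F=M_{\rho/4}F^{\rho/2}$ is at most $F^\rho$, and $F(y)\le\widetilde F(py)$ for $p\in B_{\rho/4}$. Its $L^2$ Sobolev norms of any fixed order are $\rho^{-O(1)}$. Conjugation by $g^j$ does not expand the block lower triangular subgroup. Replace $\one_I$ by a smooth majorant, and average $u_Ax$ over a ball of radius $\asymp\rho$ in that subgroup. This bounds the left side by $\int\widetilde F(g^jy)\phi(y)\,d\mu(y)$, where $\int\phi\,d\mu=1+O(\rho)$ and $\phi$ has Sobolev norms $(2\omega(x)/\rho)^{O(1)}$. Exponential mixing of $g$ for smooth functions \cite[\S2.4]{KM96} finishes the proof.
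\end{proof}

For $w\ne0$ let $\mu_w$ be the invariant probability measure on the set of lattices that contain $w$ as a primitive vector. This set is a homogeneous submanifold of dimension $d^2-d-1$, and $h_*\mu_w=\mu_{hw}$. Siegel's formula \cite{Sie} takes the form
\begin{equation}\label{palm}
\int\sum_{w\in x\text{ primitive}}F(w,x)\,d\mu(x)=c_d\int_{\R^d}\int F(w,x)\,d\mu_w(x)\,dw,\qquad c_d>0.
\end{equation}
Since $d\ge3$, the mean of $\sum F(w,w')$ over linearly independent pairs in $x$ is $\iint F\,dw\,dw'$ \cite{Ro}.

\subsection{A smoothing estimate}
Fix a smooth even probability density $\varphi$ on $[-1,1]^{mn}$ with compact support in the interior. Put $P_\delta F(x)=\int\varphi(A)F(u_{\delta A}x)\,dA$, and define $P^-_\delta$ likewise with $v_{\delta B}$. These are self-adjoint contractions of $L^2(X)$. The proof of the next lemma follows the treatment of transported measures by Ricci-Stein \cite{RS}.

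\begin{lem}\label{smooth}
There is $\sigma\in(0,1)$ such that $\|P_\delta P_\delta^-(1-M_\rho)\|_{L^2\to L^2}\ll\delta^{-C}\rho^\sigma$ for $0<\delta,\rho\le1$.
\end{lem}

\begin{proof}
Put $Q=P_\delta P^-_\delta$. By the spectral theorem $\|QF\|^2\le\|(Q^*Q)^NF\|^{1/N}\|F\|^{2-1/N}$. So it is enough to bound $(Q^*Q)^N(1-M_\rho)$ for one $N$. The operator $(Q^*Q)^N$ is an average over a measure $\nu$ on $G$. This measure is the image of a smooth density on a bounded box, with $C^1$ norm $\ll\delta^{-C}$, under the polynomial map that multiplies $4N$ matrices of the forms $u_A$, $v_B$. These matrices generate $G$. Hence, for large $N$, some minor $J$ of order $\dim G$ of the differential of this map, taken in an invariant frame, is a non-zero polynomial.

Cut off the region $|J|\le\xi$ smoothly. It carries mass $\ll\delta^{-C}\xi^{\sigma'}$ for some $\sigma'>0$. On the rest, Cramer's rule lifts any invariant vector field to a field of $C^1$ norm $\ll\xi^{-2}$, and we integrate by parts. It follows that translation by $h\in B_\rho$ changes $\nu$ by $\ll\delta^{-C}(\xi^{\sigma'}+\rho\xi^{-2})$ in total variation. Take $\xi=\rho^{1/3}$.
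\end{proof}

\subsection{Dirichlet's theorem and holes}\label{holes}
Call $\Phi:X\to\R$ \emph{regular} if $|\Phi(hx)-\Phi(x)|\le C_0\operatorname{dist}(h,e)$ and
$$\mu\{|\Phi-\beta|\le\rho\}\le C_0\rho\qquad(|\beta|\le1,\ 0<\rho\le1/2).$$
For such $\Phi$ and $\beta$ we have $\mu(\partial_\rho\{\Phi\ge\beta\})\ll\rho$. We shall use the constant $-2$, the functions $\tau-s$, the functions $\Phi_k$ defined below, and the functions
\begin{equation}\label{target}
\Psi_s(x)=\max\Big(-2,\ \max_{w\in x\text{ primitive}}\big(2-40\|2^{ns/d}w-w_0\|\big)\Big),\qquad w_0=(1,\dots,1),\quad s\ge0.
\end{equation}
The constant $C_0$ is chosen so that all of these, and the maximum of any two of them, are regular.For $\tau-s$ and $\Psi_s$ this is possible by \eqref{palm}, and for $\Phi_k$ by Lemma \ref{dani}.

Let $\psi$ be as in Theorem \ref{main}. Put
$$t=\frac{m\log T-n\log\psi(T)}{mn},\qquad r(t)=-\frac1d\log(T\psi(T)).$$
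Then $t$ is an increasing continuous function of $T$, and $t=\frac d{mn}\log T+O(1)$. For large $T$ the system \eqref{dir} is solvable if and only if $\lambda_1(g^tu_A\Z^d)<2^{-r(t)}$. For integers $k\ge k_0$, with $k_0$ large, put
$$\Phi_k(x)=\max_{0\le y\le1}\big(\log\lambda_1(g^yx)+r(k+y)\big),\qquad r_k=\max_{[k,k+1]}r,$$
and put $\Phi_k=-2$ for $k<k_0$. Thus $A\in D(\psi)$ if and only if $\Phi_k(g^ku_A\Z^d)<0$ for all large $k$. Let
$$K_r=\{x:\max_{0\le y\le1}\lambda_1(g^yx)\ge2^{-r}\}.$$

\begin{lem}\label{dani}
The functions $\Phi_k$ are regular, with a constant depending only on $m,n$. For $k\ge k_0$ we have $\mu\{\Phi_k\ge0\}\ll r_k$ and $\{\Phi_k\ge-\varrho\}\subset K_{r_k+\varrho}$. The sets $K_r$ are compact and decrease to $K_0$ as $r\downarrow0$, and $\hdim K_0<d^2-d-1$.
\end{lem}

\begin{proof}
The Lipschitz bound is clear. The function being maximized is $\min_w\max(F_w^+,F_w^-)$, where
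$$F_w^+(y)=\log\|w^+\|+yn/d+r(k+y),\qquad F^-_w(y)=\log\|w^-\|-ym/d+r(k+y).$$
When finite, $F_w^+$ is strictly increasing and $F_w^-$ is strictly decreasing, because $\psi$ is strictly decreasing. Suppose $|\Phi_k(x)-\beta|\le\rho$, and let $y$ be the least maximizer. If $y\in\{0,1\}$, then $g^yx$ has a primitive vector in a fixed shell of volume $\ll\rho$. This has probability $\ll\rho$.

Otherwise, approaching $y$ from the left and from the right, we find vectors $w,w'$ with
$$F_w^-(y)<F_w^+(y)=\Phi_k(x)=F^-_{w'}(y)>F^+_{w'}(y).$$
They are bounded and linearly independent. The point $(\log\|w^+\|,\log\|w'^-\|)$ lies within $\rho$ of a fixed bounded curve that is monotone in each coordinate. Such pairs fill a volume $\ll\rho$, and the mean value formula for pairs gives regularity. Since $\Phi_k\le r_k$, it also gives $\mu\{\Phi_k\ge0\}\ll r_k$.

By Haj\'os' theorem \cite{Ha}, the lattices with $\lambda_1=1$ are, up to a permutation of coordinates, those with a unipotent triangular basis. Hence $\hdim K_0\le d(d-1)/2+1<d^2-d-1$.
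\end{proof}

\section{Equidistribution relative to a survivor set}

A \emph{system of holes of size} $\varepsilon$ is a sequence $H_k=\{\Phi_k\ge\beta_k\}$, $k\in\Z$, where the $\Phi_k$ are arbitrary regular functions, $|\beta_k|\le1$, and $\mu(H_k)\le\varepsilon$. Put
$$\Omega^b_{s,t}=\{x:g^{k-b}x\notin H_k\ \text{ for } s\le k<t\},\qquad S(s,t)=\mu(\Omega^b_{s,t}).$$
Here $x$ is the position at time $b$, and $S(s,t)=1$ if $s\ge t$. Non-integer times are rounded up. The measure $S(s,t)$ may be exponentially small in $t-s$. The point of the next proposition is that its estimates are relative, uniformly in $t$.

\begin{pro}\label{key}
There are $L\in\N$ and $\theta_0>0$ with the following property. Let $0<\theta\le\theta_0$, and let $\varepsilon$ be small enough in terms of $\theta$. Then every system of holes of size $\varepsilon$ satisfies, for all $s,t$ and $x$:
\begin{itemize}
\item[\rm(a)] $S(s+1,t)-S(s,t)\ll\mu(H_s)^{1/4}S(s+1,t)$, and $S(s+1,t)\le2^\theta S(s,t)$;
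\item[\rm(b)] if $s-b\ge L(\tau(x)+1)$, then $\frac12S(s,t)\le|\{A\in I:u_Ax\in\Omega^b_{s,t}\}|\le2S(s,t)$;
\item[\rm(c)] in any cube of side $\rho\le1$ in $[-2,2]^{mn}$, the proportion of $A$ with $u_Ax\in\Omega^s_{s,t}$ is $\ll(\omega(x)/\rho)^\theta S(s,t)$;
\item[\rm(d)] $\mu(E\cap\Omega^s_{s,t})\ll\rho^{-\theta}\mu(U_\rho E)^{1/2}S(s,t)$ for Borel $E\subset X$ and $\rho\le1$.
\end{itemize}
\end{pro}

The difficulty lies in (b). A displacement of $x$ along the centralizer of $g$ does not decay, so it affects all the holes, and thickening alone does not work. We gain regularity in these directions from the non-integrability of $U$ and $V$, as in the work of Dolgopyat \cite{Do}. The device of discarding a few holes at a small relative cost is in the spirit of Peres-Schlag \cite{PS}.

We use induction on $t-s$, the case $t\le s$ being trivial. Delete the holes with $k\ge t$. No implied constant will depend on $L$ or $\theta$. We choose $\theta_0$ first, then $L$, and $\varepsilon$ last.

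\subsection{Parts (a), (c) and (d)}
Apply (d) at $s+1$ to $E=gH_s$, with $\rho=\mu(H_s)$. Since $\mu(U_\rho E)\ll\rho$, this gives the first claim of (a). For small $\varepsilon$ we therefore have $S(s'+1,t)\le2^\eta S(s',t)$ for all $s'\ge s$, where $\eta=\theta/(CL)$.

For (c) it is enough to treat a cube $A_0+2^{-i}I$. The lattice $y=g^iu_{A_0}x$ has $\tau(y)\le\tau(x)+O(i+1)$. Discard the holes before time $s'=s+i+\lceil L(\tau(y)+1)\rceil$, and apply (b) to $y$ and $s'$. The proportion is at most $2S(s',t)\le2^{1+\eta(s'-s)}S(s,t)$, which gives (c).

Let $\mathcal G=\one_{\Omega^s_{s,t}}$. By (c), $P_\rho\mathcal G\ll(\omega/\rho)^\theta S(s,t)$. The same bound holds for the average of $\mathcal G$ over $B_{2\rho}x$, since this ball is foliated by $U$-orbits. Now (d) follows from
$$\int\one_E\mathcal G\,d\mu=\int P_\rho(\one_E\mathcal G)\,d\mu\le\mu(U_\rho E)^{1/2}\|P_\rho\mathcal G\|_2.$$

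\subsection{Smooth approximation}
Let $K$ be a large constant, $\delta\le1/2$, $\rho=\delta^K$, and $F=P_\delta P_\delta^-M_\rho\mathcal G$. Then $\int F\,d\mu=S(s,t)$. The bound on averages over balls gives
\begin{equation}\label{lip}
F\ll(\omega/\rho)^\theta S(s,t),\qquad|F(hx)-F(x)|\ll\frac{\operatorname{dist}(h,e)}\rho\Big(\frac{\omega(x)}\rho\Big)^\theta S(s,t)\quad(h\in B_\rho).
\end{equation}
We claim that
\begin{equation}\label{approx}
\|P_\delta\mathcal G-F\|_1\ll\delta^{1/4}S(s,t).
\end{equation}
Suppose that $x\in\Omega^s_{s,t}$ but $vx\notin\Omega^s_{s,t}$ for some $v\in V_\delta$. Then for some $i\ge0$ the point $g^ix$ lies in $\partial_{C\delta2^{-i}}H_{s+i}\cap\Omega^{s+i}_{s+i,t}$. By (d) and (a),
\begin{equation}\label{stable}
\|\mathcal G-P^-_\delta\mathcal G\|_1\ll\sum_{i\ge0}(\delta2^{-i})^{1/2-\theta}2^{\theta i}S(s,t)\ll\delta^{1/4}S(s,t).
\end{equation}
Next, $\mathcal G-M_\rho\mathcal G$ is the sum in $L^2$, over $\xi=\rho,\rho^2,\rho^4,\dots$, of the functions
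$$(M_{\xi^2}-M_\xi)\mathcal G=(1-M_\xi)M_{\xi^2}\mathcal G+M_\xi(M_{\xi^2}-1)\mathcal G.$$
We have $\|M_{\xi^2}\mathcal G\|_2\ll\xi^{-2\theta}S(s,t)$. The last term is pointwise $\ll\xi$ times the average of $\mathcal G$ over $B_{2\xi}x$. Take $\theta_0\le\sigma/4$. Lemma \ref{smooth} then gives
$$\|P_\delta P^-_\delta(\mathcal G-M_\rho\mathcal G)\|_2\ll\delta^{-C}\rho^{\sigma/2}S(s,t)\le\delta S(s,t)$$
if $K$ is large. With \eqref{stable} this proves \eqref{approx}.

\subsection{Part (b)}
Shift the indices so that $b=0$, and write $S=S(s,t)$ and $x_k(A)=g^ku_Ax$. Fix $\alpha=1/(32KL_0)$, and take $L\ge8L_0$. For $j=s,2s,4s,\dots$ put
$$\delta_j=2^{-\alpha j},\quad\rho_j=\delta_j^K,\quad\xi_j=\rho_{2j}^2,\quad\mathcal G_j=\one_{\Omega^j_{j,t}},\quad F_j=P_{\delta_j}P^-_{\delta_j}M_{\rho_j}\mathcal G_j.$$
Lemma \ref{equi} applies to $x$ at every time $k\ge j/4$ with every radius at least $\xi_j$. In particular
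\begin{equation}\label{layer}
|\{A\in I:x_k(A)\in\partial_{C\delta_j}H_k\}|\ll\delta_j\qquad(k\ge j/4).
\end{equation}
Up to time $2j$ all points on our trajectories, and all points at bounded distance from them, have height at most $Cj$. On that region the functions used below are $\ll\mathcal B_j:=2^{C\theta j}S$, by \eqref{lip} and (a). Outside it they are $\ll\omega^\theta\mathcal B_j$. So the outside contributes $O(2^{-j/2}\mathcal B_j)$ to integrals against $\mu$, and we shall ignore it.

Let $\pi_k(A)$ be the indicator of $x_k(A)\notin H_k$. Let $\pi_k^+(A)$ and $\pi_k^-(A)$ be its maximum and minimum over the cube of generation $2k$ containing $A$. They agree with $\pi_k(A)$ unless $x_k(A)\in\partial_{C2^{-k}}H_k$. Fix a sign, and put
$$\Pi_j=\one_I\prod_{s\le k<j}\pi_k^\pm,\qquad Z_j=\int\Pi_j(A)F_j(x_j(A))\,dA.$$
For $j\ge t$ we have $F_j=1$, so the measure in (b) lies between the values of $Z_j$ for the two signs. By \eqref{lip} and Lemma \ref{equi}, used for upper and lower bounds, $Z_s=S+O(\delta_s\mathcal B_s)$. We show that
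\begin{equation}\label{step}
|Z_{2j}-Z_j|\ll j\delta_j^{1/4}\mathcal B_j.
\end{equation}
Put $J=\one_{\Omega^j_{j,2j}}\cdot(F_{2j}\circ g^j)$ and $\Delta=F_j-P_{\delta_j}J$.

(1) By \eqref{layer} we may replace $\pi^\pm_k$ by $\pi_k$ for $j\le k<2j$. This gives $Z_{2j}=\int\Pi_jJ(x_j)\,dA+O(j\delta_j\mathcal B_j)$.

(2) A translation of $A$ by at most $2^{-j}\delta_j$ changes $\Pi_j$ on a set of measure $\ll j\delta_j$. Indeed, $\one_I$ and the factors with $k<j/4$ are constant on cubes of generation $\lceil j/2\rceil$, and \eqref{layer} applies to the other factors. Hence $J$ may be replaced by $P_{\delta_j}J$ in (1), and
$$|Z_{2j}-Z_j|\ll\int_I|\Delta(x_j(A))|\,dA+j\delta_j\mathcal B_j.$$

(3) The oscillation of $\Delta$ on $B_{\xi_j}y$ has $\mu$-mean $\ll j\delta_j\mathcal B_j$. For $F_j$ this follows from \eqref{lip}. For $P_{\delta_j}J$, let $h\in B_{\xi_j}$ and write $u_Bh=pu_{B'}$ with $p$ block lower triangular. Then $p\in B_{C\xi_j}$, and $B\mapsto B'$ is $O(\xi_j)$-close to the identity in $C^1$. The change of variables costs $O(\mathcal B_j\xi_j/\delta_j)$. Since $g^ipg^{-i}\in B_{C\xi_j}$ for $i\ge0$,
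$$|J(pz)-J(z)|\ll\mathcal B_j\Big(\xi_j/\rho_{2j}+\sum_{0\le i<j}\one_{\partial_{C\xi_j}H_{j+i}}(g^iz)\Big).$$
The right side does not depend on $p$, and its mean is $\ll j\delta_j\mathcal B_j$. Lemma \ref{equi} now gives
$$\int_I|\Delta(x_j(A))|\,dA\ll\|\Delta\|_1+j\delta_j\mathcal B_j.$$

(4) By \eqref{approx}, it remains to bound $\|P_{\delta_j}(\mathcal G_j-J)\|_1$. Pair this function with some $W$, $|W|\le1$, and put $W'=(\one_{\Omega^j_{j,2j}}P_{\delta_j}W)\circ g^{-j}$. The result is
$$\int W'(\mathcal G_{2j}-F_{2j})\,d\mu=\int W'(P_{\delta_{2j}}\mathcal G_{2j}-F_{2j})\,d\mu+\int(W'-P_{\delta_{2j}}W')\mathcal G_{2j}\,d\mu.$$
The first term is $\ll\delta_j^{1/4}\mathcal B_j$ by \eqref{approx}. In the second, $|W'-P_{\delta_{2j}}W'|\ll2^{-j}+\one_E$, where
$$E=\bigcup_{i=1}^jg^i\,\partial_{C\delta_{2j}2^{-i}}H_{2j-i}.$$
As $\mu(U_{\delta_{2j}}E)\ll\delta_{2j}$, part (d) bounds this term in the same way. This proves \eqref{step}.

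Choose $\theta_0$ so that $\mathcal B_j\le2^{\alpha j/8}S$. Summing \eqref{step} gives $Z_j=S(1+O(2^{-\alpha s/10}))$ for both signs. Since $s\ge L$, part (b) follows when $L$ is large. \qed

\medskip
By time reversal, Proposition \ref{key} also holds for $V$ and the holes in the past. In particular $S(s,t-1)\le2^\theta S(s,t)$. We also record the following sharpening of (c):
\begin{equation}\label{cusp}
|\{A\in[-1,1]^{mn}:u_Ax\in\Omega^s_{s,t}\}|\ll S(s+\tau(x),t).
\end{equation}
To see it on $I$, split $I$ into cubes of generation $j=\lceil\tau(x)\rceil$ and discard the holes before time $s+j$. Apply (c) to each cube at that time, and average $\omega^\theta$ by Lemma \ref{nondiv}, taking $\theta_0\le\alpha_0/2$. Translates of $I$ change $\tau$ by $O(1)$, which (a) absorbs.

\section{Joining the past and the future}

From now on the holes are $H_k=\{\Phi_k\ge0\}$, with regular $\Phi_k$ and small size $\varepsilon$. Fix a time $b$ and a small constant $\beta>0$. Hats will refer to the smaller holes $\{\Phi_k\ge\beta2^{-|k-b|}\}$, and checks to the larger holes $\{\Phi_k\ge-\beta2^{-|k-b|}\}$. We call $b$ the \emph{anchor}. For small $\beta$, Proposition \ref{key} applies to the larger holes with $\theta=\theta_0$. If $[s,t)$ lies on one side of $b$, then the computation in \eqref{stable}, or its time reversal, gives $\widehat S(s,t)-\check S(s,t)\ll\beta^{1/4}\widehat S(s,t)$. We fix $\beta$ so that
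\begin{equation}\label{shift}
\check S(s,t)\le S(s,t)\le\widehat S(s,t)\le2\check S(s,t).
\end{equation}
Then we fix a small power $\delta$ of $2$ such that
\begin{equation}\label{incl}
V_\delta\check\Omega^b_{s,t}\subset\Omega^b_{s,t},\quad V_\delta\Omega^b_{s,t}\subset\widehat\Omega^b_{s,t}\qquad(s\ge b),
\end{equation}
and such that the same inclusions hold with $U_\delta$ when $t\le b$.

\begin{lem}\label{upper}
For $F\ge0$ and $s\le b\le t$,
$$\int_{\Omega^b_{s,t}}F\,d\mu\ll\int F^1(x)\,S(s,b-\tau^-(x))\,S(b+\tau(x),t)\,d\mu(x).$$
\end{lem}

\begin{proof}
Averaging the integrand over $U_\delta$ does not change the integral. By \eqref{incl} and \eqref{cusp} the result is
$$\ll\int_{\widehat\Omega^b_{s,b}}F^{1/2}(x)S(b+\tau(x),t)\,d\mu(x).$$
Now average over $V_\delta$, and use the time reversal of \eqref{cusp} for the smaller holes, together with \eqref{shift}. Bounded changes of $\tau$ are absorbed by Proposition \ref{key}(a).
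\end{proof}

\begin{lem}\label{lower}
For each $R$ there is $j\in\N$ such that the following holds for every $\varrho\in(0,1)$, provided $\varepsilon$ is small in terms of $R$ and $\varrho$. Let $s\le b\le b+\ell\le t$, and let $Y$ be a Borel set on which $\tau(x)\le R$ and $\tau(g^\ell x)\le R$. Put $Y'=U_{\delta2^{-\ell}}V_\delta Y$. Let $Y''$ be the set of $x\in V_\delta U_{\delta2^{-\ell}}Y'$ such that $\Phi_{b+i}(g^ix)\ge-\varrho$ for some $-j\le i<\ell+j$. Then
$$\mu(Y'\cap\Omega^b_{s,t})\ge S(s,b)\,S(b+\ell,t)\big(\tfrac18\mu(Y)-C\mu(Y'')\big).$$
\end{lem}

\begin{proof}
Put $\mathcal P=\Omega^b_{s,b-j}$ and $\mathcal F=\Omega^b_{b+\ell+j,t}$. Average over $u_A$, $A\in\delta2^{-\ell}I$. If $j$ is large in terms of $R$, then \eqref{incl} and Proposition \ref{key}(b) give
$$\mu(Y'\cap\mathcal P\cap\mathcal F)\ge\tfrac12S(b+\ell,t)\,\mu(V_\delta Y\cap\check{\mathcal P}).$$
Averaging over $V_\delta$ in the same way, and using \eqref{shift}, we get $\mu(V_\delta Y\cap\check{\mathcal P})\ge\frac14S(s,b)\mu(Y)$.

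Let $N$ be the set of points of $Y'$ that enter a hole at some time in $[b-j,b+\ell+j)$. We must subtract $\mu(N\cap\mathcal P\cap\mathcal F)$. Put $\varrho'=\delta\varrho2^{-j}/C$, so that $V_{\varrho'}U_{\varrho'2^{-\ell}}N\subset Y''$. Average over $U_{\varrho'2^{-\ell}}$ and then over $V_{\varrho'}$, as in Lemma \ref{upper}, but using Proposition \ref{key}(c). This gives
$$\mu(N\cap\mathcal P\cap\mathcal F)\ll(2^{R+j}/\varrho)^{C\theta}S(s,b)S(b+\ell,t)\mu(Y'').$$
For small $\varepsilon$ we may take $\theta$ so small that the first factor is at most $2$.
\end{proof}

Take $F=1$ in Lemma \ref{upper}. In Lemma \ref{lower} take $\ell=0$ and $Y=\{\tau\le R\}$ with $\mu(Y)\ge1/2$; then $\mu(Y'')\ll j(\varepsilon+\varrho)$. We obtain, for all systems of sufficiently small size,
\begin{equation}\label{mult}
S(s,t)\asymp S(s,b)S(b,t)\qquad(s\le b\le t).
\end{equation}

We now return to the holes of \S\ref{holes}, which have small size when $c_0$ is close to $1$. Only their properties in Lemma \ref{dani} will be used, and these are preserved by duality. So \emph{we assume that $n\le m$}. Put $S(k)=S(k_0,k)$ and
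$$\mathcal E_{k_1}=\{A\in I:u_A\Z^d\in\Omega^0_{k_1,\infty}\},\qquad k_1\ge\max(k_0,L).$$
Then $D(\psi)\cap I=\bigcup_{k_1}\mathcal E_{k_1}$. By Proposition \ref{key}(b) and \eqref{mult}, $D(\psi)$ is null if and only if $S(k)\to0$, which we assume. For integers $s\ge0$ write $s'=\lceil ns/m\rceil$ and
$$p_k(s)=2^{-ns}\frac{S(k-s')}{S(k+s)},\qquad s_k(\zeta)=\min\{s\ge0:2^{kmn}f(2^{-k})S(k+s)\le\zeta\}.$$
By Proposition \ref{key}(a),
\begin{equation}\label{mono}
p_k(s)\ge\sqrt2\,p_k(s+1),\qquad2^{-ns}\le p_k(s)\le2^{-s/2}.
\end{equation}

\section{$\H^f(D(\psi))$ in the divergence case: an upper bound}

Let $E_s=\{\Psi_s\ge0\}$, with $\Psi_s$ as in \eqref{target}. A trajectory in $E_s$ has a short vector that was of unit size $s'$ steps earlier and will be so again $s$ steps later. We shall stop subdividing a cube when its trajectory enters such a set. The stopped trajectories are accounted for by treating $E_s$ as an additional hole.

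\subsection{Counting cubes}
Consider any system of small size. Let $\mathcal C_b$ be the family of cubes of generation $b$ in $I$ that contain some $A$ with $u_A\Z^d\in\Omega^0_{k_1,b}$.

\begin{lem}\label{count}
We have $\#\mathcal C_b\ll2^{bmn}S(k_1,b)$. If $k=b+s'$, then the number of cubes of generation $k$ that lie in a member of $\mathcal C_b$ and contain some $A$ with $g^ku_A\Z^d\in E_s$ is $\ll2^{kmn}2^{-ns}S(k_1,b)$.
\end{lem}

\begin{proof}
Take the anchor $b'=b-\log(1/\delta)$. By \eqref{incl}, all points of the cubes in $\mathcal C_b$ avoid the smaller holes during $[k_1,b')$. The first claim follows from Proposition \ref{key} and \eqref{shift}.

Associate to a cube $Q=A_Q+2^{-b}I$ the lattice $x_Q=g^bu_{A_Q}\Z^d$. Let $T_b(i)$ be the total volume of the $Q\in\mathcal C_b$ with $\tau(x_Q)\ge i$. For $Q\in\mathcal C_b$, take the least $l\ge0$ such that its ancestor $Q'$ in generation $b-l$ has $\tau(x_{Q'})\le l$. It exists because $\tau(\Z^d)=0$. By minimality $\tau(x_{Q'})\ge l-C$. Counting each ancestor with its value of $l$, their total volume is at most
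$$W_b=\sum_{l=0}^bT_{b-l}(l-C).$$
Lemma \ref{nondiv} gives $T_b(i)\ll2^{-\alpha_0i}W_b$. Hence, for any $l_0$,
$$W_b\ll\sum_{l\le l_0}S(k_1,b-l)+\sum_{l_0<l\le b}2^{-\alpha_0l}W_{b-l}.$$
Now $S(k_1,b-l)\le2^{\theta l}S(k_1,b)$ and $\theta\le\alpha_0/2$. Taking $l_0$ large, induction on $b$ yields $W_b\ll S(k_1,b)$.

It remains to show that the cubes of generation $k$ in question fill a proportion $\ll2^{-ns}$ of each ancestor $Q'$. Parametrize $Q'$ by $A\in I$. At every point of such a cube there is $w\in x_{Q'}$ with
$$\|w^-\|\asymp2^{lm/d},\qquad\|w^++Aw^-\|\ll2^{-l-s'}\|w^-\|.$$
The last successive minimum of $x_{Q'}$ is $\ll2^{m\tau(x_{Q'})/d}\le2^{lm/d}$, so there are $\ll2^{lm}$ possible vectors $w$. Each allows a set of $A$ of measure $\ll2^{-(l+s')m}$. The total is $\ll2^{-ms'}\le2^{-ns}$.
\end{proof}

\subsection{The effect of an additional hole}
Let a star denote the Dirichlet system with holes $E_{s(i)}$ added at some times $i<k$. We require $s(i)\ge s_0$, where $s_0$ is a large constant. The functions defining the starred system are $\max(\Phi_i,\Psi_{s(i)})$ at those times, and the system has small size.

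\begin{lem}\label{remove}
If $s\ge s_0$, $k-s'\ge k_1$ and $k+s\le t$, then
$$\mu(E_s\cap\Omega^{*k}_{k_1,t})\gg2^{-ns}S^*(k_1,k-s')\,S(k+s,t).$$
\end{lem}

\begin{proof}
We apply Lemma \ref{lower} with $b=k-s'$ and $\ell=s+s'$. Let $Y$ be the set of $x$ with $\tau(x),\tau(g^\ell x)\le R$ that have a primitive vector $w$ with
$$\|2^{ns/d}g^{s'}w-w_0\|\le1/40.$$
Such $w$ fill a volume $\asymp2^{-ns}$, and both $w$ and $g^\ell w$ lie in a fixed compact subset of $\R^d\smallsetminus\{0\}$. So, for large $R$, the two height conditions hold together with $\mu_w$-probability at least $1/2$. A lattice of height at most $R$ contains $O_R(1)$ such vectors. Hence \eqref{palm} gives $\mu(Y)\gg_R2^{-ns}$.

As $\delta$ is small, the points of $Y'$ and $Y''$ have a primitive $w$ satisfying the same inequality with $1/20$ in place of $1/40$. Thus $g^{s'}Y'\subset E_s$. By \eqref{palm}, it now suffices to show for each such $w$ that the $\mu_w$-probability of coming within level $-\varrho$ of a hole, at some step $-j\le i<\ell+j$, can be made as small as we wish.

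For a Dirichlet hole this event implies $g^ix\in K_{2\varrho}$, if $c_0$ is close enough to $1$. It is then necessary that $\|g^iw\|\gg1$. This leaves $O(j)$ values of $i$, and for these $g^iw$ lies in a compact subset of $\R^d\smallsetminus\{0\}$ depending only on $j$. By Lemma \ref{dani}, $\mu_{w'}(K_0)=0$ for every $w'\ne0$. The upper semicontinuous functions $w'\mapsto\mu_{w'}(K_{2\varrho})$ therefore decrease to $0$ as $\varrho\to0$, uniformly on compact sets by Dini's theorem.

For an added hole we have $i<s'$, and $g^ix$ has a primitive vector $w'$ of norm $\ll2^{-ns_0/d}$ whose first and last coordinates have ratio at least $9/11$. For $g^iw$ this ratio is at most $\frac12\cdot\frac{21}{19}$. So $w'$ is independent of $g^iw$. Under $\mu_{g^iw}$, the projection of the lattice along $g^iw$ is Haar distributed in dimension $d-1\ge2$, with covolume $\asymp1/\|g^iw\|$. By Siegel's formula the probability is $\ll\|g^iw\|\,2^{-ns_0(d-1)/d}$. Finally, $\sum_{-j\le i<s'}\|g^iw\|\ll2^j$.

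We choose $R$, then $j$, then $\varrho$, and finally $s_0$ and $c_0$. With these choices $C\mu(Y'')\le\mu(Y)/16$.
\end{proof}

\subsection{The cover}
Suppose that $\sum_kp_k(s_k(\zeta))=\infty$ for every $\zeta>0$. Fix $k_1$, $\zeta$, and a large $k_2>2k_1+2$. By \eqref{mono}, the terms with $s_k(\zeta)>k/2$ have a finite sum. So there is a finite set $\mathcal K$ of integers $k\ge k_2$ with $s_k(\zeta)\le k/2$ on which the sum of $p_k(s_k(\zeta))$ is as large as we wish. Put $t=2\max\mathcal K$.

Go through $\mathcal K$ in increasing order, adding holes as follows. On reaching $k$, let the star refer to the system built so far, and put
$$z=S^*(k_1,t)/S(k_1,t)\in(0,1],\qquad s=s_k(\zeta z^{-1/2})\le s_k(\zeta).$$

\emph{If $s<s_0$}, we cover all remaining points by the cubes of $\mathcal C^*_k$, and stop. By Lemma \ref{count} and \eqref{mult}, the sum of $f(2^{-k})$ over these cubes is
$$\ll2^{kmn}f(2^{-k})\,z\,S(k)/S(k_1)\ll\zeta z^{1/2}/S(k_1).$$

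\emph{If $s\ge s_0$}, we add the hole $E_s$ at time $k$, and put into the cover the cubes of generation $k$ counted in Lemma \ref{count}. Let $z'$ be the new value of $z$. Lemma \ref{remove} says that
\begin{equation}\label{drop}
(z-z')S(k_1,t)\gg2^{-ns}S^*(k_1,k-s')S(k+s,t).
\end{equation}
Together with Lemma \ref{count} and \eqref{mult}, this bounds the cost of these cubes by
$$\ll2^{kmn}f(2^{-k})\frac{S(k+s)}{S(k_1)}(z-z')\le\frac{\zeta z^{-1/2}(z-z')}{S(k_1)}.$$
The sum of $z^{-1/2}(z-z')$ over all steps is at most $2$.

It remains to check that the procedure stops. Discarding the added holes from time $k-s'$ on and using \eqref{mult}, we have $zS(k_1,t)\ll S^*(k_1,k-s')S(k-s',t)$. So \eqref{drop} gives $z-z'\gg z\,p_k(s)$. By the minimality of $s\ge1$,
$$z^{-1/2}<\frac{S(k+s-1)}{S(k+s_k(\zeta))}\le2^{\theta(s_k(\zeta)-s+1)}.$$
Since $\theta\le1/4$, \eqref{mono} now gives $p_k(s)\gg z^{-1}p_k(s_k(\zeta))$. Thus each step of the second kind lowers $z$ by $\gg p_k(s_k(\zeta))$. For a suitable $\mathcal K$ this cannot happen at every $k\in\mathcal K$.

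Every point of $\mathcal E_{k_1}$ either enters an added hole for a first time or remains until the procedure stops. So we have covered $\mathcal E_{k_1}$ by cubes of side at most $2^{-k_2}$, at a total cost $\ll\zeta/S(k_1)$. Letting $k_2\to\infty$ and $\zeta\to0$ gives $\H^f(\mathcal E_{k_1})=0$. Hence $\H^f(D(\psi))=0$.

\section{$\H^f(D(\psi))$ in the convergence case: a lower bound}

Suppose that $\sum_kp_k(s_k)<\infty$, where $s_k=s_k(\zeta)$ for some $\zeta>0$. By \eqref{mono}, $s_k\to\infty$.

\subsection{A subset of $D(\psi)$}
Let a star now denote the system defined by $\max(\Phi_k,\tau-s_k)$ for $k\ge k_1$. It has small size when $k_1$ is large. For $k_1\le k<t$, Lemmas \ref{upper} and \ref{tail} and Proposition \ref{key}(a) give
$$\mu(\Omega^k_{k_1,t}\cap\{\tau\ge s_k\})\ll2^{-ns_k}S(k_1,k-s_k')S(k+s_k,t)\ll p_k(s_k)S(k_1,t).$$
In the last step we used \eqref{mult}, and the bound $S(i,i')\ll S(i')/S(i)$, which holds for all $i,i'$. Summing over $k$, we get $S^*(k_1,t)\ge\frac12S(k_1,t)$ for all $t$, once $k_1$ is large.

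Take the anchor $k_1$, and let $\mathcal A_t$ be the set of $A\in I$ for which $u_A\Z^d$ avoids the larger holes of the starred system during $[k_1,t)$. By Proposition \ref{key}(b) and \eqref{shift}, $|\mathcal A_t|\gg S(k_1,t)$. Every $A\in\bigcap_t\overline{\mathcal A_t}$ satisfies $\Phi_k(g^ku_A\Z^d)\le-\beta2^{-(k-k_1)}$ for $k\ge k_1$. So this intersection lies in $D(\psi)$.

\subsection{Mass distribution}
Let $\nu_t$ be normalized Lebesgue measure on $\mathcal A_t$, and let $\nu$ be a weak limit as $t\to\infty$. Let $Q$ be a cube of generation $k\ge k_1$ that meets $\mathcal A_t$, where $t>k+s_k$. Then $\tau(x_Q)\le s_k+O(1)$. By \eqref{cusp} and \eqref{mult},
$$\nu_t(Q)\ll2^{-kmn}\frac{S(k+s_k,t)}{S(k_1,t)}\asymp2^{-kmn}\frac{S(k_1)}{S(k+s_k)}\ll\frac{S(k_1)}\zeta f(2^{-k}).$$
The last step uses the minimality of $s_k\ge1$. Since $Q$ has a neighbourhood covered by $3^{mn}$ cubes of the same generation, the same bound holds for $\nu$. The mass distribution principle gives $\H^f(D(\psi))\gg\zeta/S(k_1)$. Letting $k_1\to\infty$, we obtain $\H^f(D(\psi))=\infty$.

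\section{Completing the proofs}

{\sc Theorem \ref{main}.} We have $t=\frac d{mn}\log T+O(1)$. So Proposition \ref{key}(a),(b) give $\Sigma(k)\asymp S(k)$ when $T_0$ is large, with constants depending on $T_0$. Replacing $S$ by $\Sigma$ in the definition of $s_k$ amounts to changing $\zeta$ by a bounded factor. By \eqref{mono}, the series \eqref{series} therefore converges for some $\zeta$ if and only if $\sum p_k(s_k(\zeta))$ does. The theorem follows from the last two sections.

\medskip
{\sc Theorem \ref{const}.} Here the holes do not depend on $k\ge k_0$. By \eqref{mult} and Fekete's lemma, $S(k)\asymp2^{-\kappa k}$ for $k\ge0$ and some $0\le\kappa\le\theta$. Since $DI(c)$ is null \cite{DS,KWe}, we have $\kappa>0$. Define $\Theta$ from this $\kappa$; it is positive because $\theta$ is small.

Put $\phi_k=2^{k(mn-\kappa)}f(2^{-k})$. Then $2^{\kappa s_k}\asymp\max(1,\phi_k)$, with constants depending on $\zeta$ and $c$. If $s_k\le k/2$, then
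$$p_k(s_k)\asymp2^{-(n-\kappa(1+n/m))s_k}\asymp\min(1,\phi_k^{-\Theta}).$$
For the other $k$, both $p_k(s_k)$ and $\phi_k^{-\Theta}$ are exponentially small in $k$. This proves the dichotomy. Applied to power functions, it shows that $\hdim DI(c)=mn-\kappa$.

If the series converges for $f$, it also converges for some dimension function $f_1=o(f)$. A set of $\sigma$-finite $\H^f$-measure is $\H^{f_1}$-null, so $DI(c)$ is not such a set.

\medskip
{\sc Corollary \ref{exact}.} Put $h(2^{-k})=2^{-kmn}/S(k)$ and interpolate. By Proposition \ref{key}(a) this is a dimension function. Lemma \ref{count} gives $\H^h(\mathcal E_{k_1})\ll1/S(k_1)$, so the measure is $\sigma$-finite. By Lemma \ref{dani} and the time reversal of Proposition \ref{key}(a),
$$1-S(k+1)/S(k)\ll r_k^{1/4}\ll1/\log k,$$
where the last constant depends on $\psi$. Thus $s_k(\zeta)\gg\log(1/\zeta)\log k$ for $f=h$ and large $k$. By \eqref{mono} the series converges for small $\zeta$, so $\H^h(D(\psi))=\infty$. The same holds for every $f$ with $\liminf_k f(2^{-k})/h(2^{-k})>0$. If this lower limit is zero, then for every $\zeta$ we have $s_k(\zeta)=0$ infinitely often, and the series diverges.

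\section{Final Comments}

The restriction $T\psi(T)\ge c_0$ is essential to our method, which needs small holes, and we have not computed $c_0$. We do not know the Hausdorff measure of $DI(c)$ for small $c$. There the trajectories spend most of their time in the cusp, and a different formula may hold. Nor do we obtain $\kappa$ or $\Sigma$ in closed form. The theorems express the Hausdorff measure for every $f$ in terms of these quantities.

The hypothesis $m+n\ge3$ enters Lemma \ref{remove} through the inequality $\hdim K_0<d^2-d-1$. It ensures that most trajectories can enter and leave the cusp without meeting a hole. This fails for $m=n=1$: irrational Dirichlet improvable numbers have bounded partial quotients \cite{DS}, so the excursions responsible for $\Theta$ do not occur.

\begin{thebibliography}{99}
\bibitem{BHKW} A. Bakhtawar, M. Hussain, D. Kleinbock and B.-W. Wang, \emph{Metrical properties for the weighted products of multiple partial quotients in continued fractions}, arXiv:2202.11212.
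\bibitem{BR} A. Bakhtawar and M. Rams, \emph{Hausdorff dimension for the weighted products of multiple digits in $d$-decaying Gauss like systems}, arXiv:2512.02641.
\bibitem{CC} Y. Cheung and N. Chevallier, \emph{Hausdorff dimension of singular vectors}, Duke Math. J. 165 (2016).
\bibitem{DFSU} T. Das, L. Fishman, D. Simmons and M. Urba\'nski, \emph{A variational principle in the parametric geometry of numbers}, Adv. Math. 437 (2024).
\bibitem{DS} H. Davenport and W. M. Schmidt, \emph{Dirichlet's theorem on diophantine approximation}, Symposia Mathematica IV (1970); II, Acta Arith. 16 (1969/70).
\bibitem{Do} D. Dolgopyat, \emph{On decay of correlations in Anosov flows}, Ann. of Math. 147 (1998).
\bibitem{Ha} G. Haj\'os, \emph{\"Uber einfache und mehrfache Bedeckung des $n$-dimensionalen Raumes mit einem W\"urfelgitter}, Math. Z. 47 (1941).
\bibitem{HKWW} M. Hussain, D. Kleinbock, N. Wadleigh and B.-W. Wang, \emph{Hausdorff measure of sets of Dirichlet non-improvable numbers}, Mathematika 64 (2018).
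\bibitem{KM96} D. Kleinbock and G. A. Margulis, \emph{Bounded orbits of nonquasiunipotent flows on homogeneous spaces}, Amer. Math. Soc. Transl. 171 (1996).
\bibitem{KM98} D. Kleinbock and G. A. Margulis, \emph{Flows on homogeneous spaces and Diophantine approximation on manifolds}, Ann. of Math. 148 (1998).
\bibitem{KM12} D. Kleinbock and G. A. Margulis, \emph{On effective equidistribution of expanding translates of certain orbits in the space of lattices}, arXiv:math/0702433.
\bibitem{KMi} D. Kleinbock and S. Mirzadeh, \emph{On the dimension drop conjecture for diagonal flows on the space of lattices}, Adv. Math. 425 (2023).
\bibitem{KSY} D. Kleinbock, A. Str\"ombergsson and S. Yu, \emph{A measure estimate in geometry of numbers and improvements to Dirichlet's theorem}, Proc. Lond. Math. Soc. 125 (2022).
\bibitem{KWa} D. Kleinbock and N. Wadleigh, \emph{A zero-one law for improvements to Dirichlet's theorem}, Proc. Amer. Math. Soc. 146 (2018).
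\bibitem{KWe} D. Kleinbock and B. Weiss, \emph{Dirichlet's theorem on Diophantine approximation and homogeneous flows}, J. Mod. Dyn. 2 (2008).
\bibitem{PS} Y. Peres and W. Schlag, \emph{Two Erd\H os problems on lacunary sequences: chromatic number and Diophantine approximation}, Bull. Lond. Math. Soc. 42 (2010).
\bibitem{RS} F. Ricci and E. M. Stein, \emph{Harmonic analysis on nilpotent groups and singular integrals II}, J. Funct. Anal. 78 (1988).
\bibitem{Ro} C. A. Rogers, \emph{Mean values over the space of lattices}, Acta Math. 94 (1955).
\bibitem{Sie} C. L. Siegel, \emph{A mean value theorem in geometry of numbers}, Ann. of Math. 46 (1945).
\bibitem{Si1} D. Simmons, \emph{A Hausdorff measure version of the Jarn\'ik--Schmidt theorem in Diophantine approximation}, arXiv:1509.03885.
\bibitem{Si2} D. Simmons, \emph{On interpreting Patterson--Sullivan measures of geometrically finite groups as Hausdorff and packing measures}, Ergodic Theory Dynam. Systems 36 (2016).
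\bibitem{SY} A. Str\"ombergsson and S. Yu, \emph{A zero-one law for improvements to Dirichlet's theorem in arbitrary dimension}, arXiv:2602.16258.
\bibitem{Su} D. Sullivan, \emph{Entropy, Hausdorff measures old and new, and limit sets of geometrically finite Kleinian groups}, Acta Math. 153 (1984).
\bibitem{YZ} B. Yang and T. Zhu, \emph{Exponent of convergence for Hausdorff dimension of Dirichlet-improvable vectors}, arXiv:2609.35009.
\end{thebibliography}

\end{document}
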